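\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\distConv}{\xrightarrow{\mathcal{D}}}
\newcommand{\pConv}{\xrightarrow{\mathbb{P}}}

\title{A Short Proof of the Central Limit Theorem for a Gini-Type Test
for Constancy of the Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

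\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schmidt, Wornowizki, Fried and Dehling
that Gini's mean difference of the logarithmic block variances of a mixing time
series is asymptotically normal when the variance is constant. After a
linearization, the summands are exchanged for Gaussian variables one at a time,
inside the statistic. This single step removes the dependence between the blocks
and identifies both the centring and the limit variance. The only limit theorem
we quote is Hoeffding's for an i.i.d.\ sample, and the only mixing result is
Davydov's covariance inequality. The argument covers all cases of the original
theorem. It also applies under strong mixing and to a wider range of block
lengths.
\end{abstract}

\section{Introduction}

Whether the variance of a time series stays the same over time is a classical
testing problem. Incl\'an and Tiao \cite{Inclan} approach it through cumulative
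sums of squares, and Dette, Wu and Zhou \cite{Dette} calibrate a cumulative sum
test by the bootstrap when the mean varies as well. Wornowizki, Fried and
Meintanis \cite{WFM} instead compare the sample variances of many blocks and
obtain critical values by permutation. Asymptotic critical values for this
comparison are due to Dehling, Fried and Wornowizki \cite{DFW} for independent
data, and to Schmidt, Wornowizki, Fried and Dehling \cite{SWFD} for absolutely
regular data with a time-varying mean.

The model in \cite{SWFD} is
\begin{equation}\label{eq:model}
X_i=\sigma(i/n)Y_i+\mu(i/n),\qquad 1\le i\le n,
\end{equation}
with a stationary noise $(Y_i)_{i\in\N}$, and the null hypothesis says that
$\sigma$ is constant. The sample is cut into $b_n=\lfloor n/\ell_n\rfloor$ blocks
$B_j=\{(j-1)\ell_n+1,\dots,j\ell_n\}$. Writing $\bar X_j$ for the average over
$B_j$, the test statistic is
\begin{equation}\label{eq:U}
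U(n)=\frac{1}{b_n(b_n-1)}\sum_{1\le j\ne k\le b_n}
\bigl|\log\hat\sigma_j^2-\log\hat\sigma_k^2\bigr|,
\qquad
\hat\sigma_j^2=\frac1{\ell_n}\sum_{i\in B_j}(X_i-\bar X_j)^2 .
\end{equation}
The main result of \cite{SWFD}, Theorem 2.5 there, is a central limit theorem for
$U(n)$ under the null hypothesis, with explicit centring and variance.

The proof in \cite{SWFD} first linearizes the entries of $U(n)$ and then solves
three separate problems. The blocks are shortened and made independent by a
coupling. The resulting triangular array is treated by a Hoeffding decomposition
that changes with $n$, which calls for a Rosenthal-type inequality, the central
limit theorem for mixing sequences and uniform integrability arguments. Finally,
the unknown centring is replaced by its limit, using Tikhomirov's Berry--Esseen
theorem \cite{Tikhomirov} and a non-uniform bound from Petrov \cite{Petrov}.
Later work also goes through limit theory for U-statistics of triangular arrays.
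Schmidt \cite{Schmidt} develops such a theory under strong mixing for Gini's mean
difference of block means, with the same lower bounds on $\ell_n$. Dehling,
Giraudo and Schmidt \cite{DGS} treat functions of block moments of Bernoulli
shifts. They approximate by independent blocks, use a Hoeffding decomposition for
the array, and replace the centring in further steps.

We show that one estimate solves all three problems. On the scale of the central
limit theorem, Gini's mean difference is Lipschitz in each of its $b_n$ entries
with constant $2/\sqrt{b_n}$. This property alone lets us compare the whole
statistic with Gini's mean difference of an i.i.d.\ standard normal sample, whose
limit law is classical. None of the tools listed in the previous paragraph is
needed. In particular, we quote no rate of convergence and no limit theorem for
dependent variables. The comparison is proved in full from Taylor's formula and a
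covariance inequality.

The technique behind the comparison is not new. It is the replacement method of
Lindeberg \cite{Lindeberg}, which Rio \cite{Rio} adapted to strongly mixing
sequences and Chatterjee \cite{Chatterjee} applied to smooth functions other than
sums. Closest to our argument is the work of Dedecker and Rio \cite{DR} on
Lipschitz functions of a single sum; see Sunklodas \cite{Sunklodas} for related
bounds. From \cite{Rio} and \cite{DR} we take the expansion around an earlier
partial sum and the smoothing by the Gaussian summands. Our linearization
condenses Propositions 3.1 and 3.2 of \cite{SWFD}. What we add is the application
of the method to the statistic as a whole, together with the observation that its
crudest form, with one fixed lag, already gives a better exponent than the theorem
requires.

Section \ref{sec:main} states the theorem and compares it with the original one.
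Section \ref{sec:outline} derives it from two propositions. Section \ref{sec:ext}
extends it to an estimated long-run variance. The proofs of the propositions and
of the extension, as well as the two quoted results, are in the appendix.

\section{Main Results}\label{sec:main}

\subsection{Basic Definitions and Assumptions}

In \eqref{eq:model}, let $(Y_i)_{i\in\N}$ be strictly stationary with $\E Y_1=0$
and $\E Y_1^2=1$, and let $\mu:[0,1]\to\R$ be Lipschitz-continuous. We always work
under the null hypothesis $\sigma\equiv\sigma_H>0$. If some $\hat\sigma_j^2$
vanishes, $U(n)$ may be given any value; the proof shows that the probability of
this event tends to zero.

\begin{definition}
For $\sigma$-fields $\mathcal A$ and $\mathcal B$, let
$\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,\,B\in\mathcal B}
|\Pb(A\cap B)-\Pb(A)\Pb(B)|$. The strong mixing coefficients of $(Y_i)_{i\in\N}$
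are
\[
\alpha_Y(k)=\sup_{t\in\N}\alpha\bigl(\sigma(Y_i,\,i\le t),\,
\sigma(Y_i,\,i\ge t+k)\bigr).
\]
The coefficients $\beta_Y(k)$ of absolute regularity are defined in the same way
from $\beta(\mathcal A,\mathcal B)=
\E\operatorname{ess\,sup}_{A\in\mathcal A}|\Pb(A\mid\mathcal B)-\Pb(A)|$.
\end{definition}

Integrating $\Pb(A\mid\mathcal B)-\Pb(A)$ over $B$ shows that
$\alpha_Y(k)\le\beta_Y(k)$. We assume that, for some $0<\delta\le1$ and
$\rho>\delta$,
\begin{align*}
\text{(B1)}\quad &\E|Y_1|^{4+2\delta}<\infty,\\
\text{(B2)}\quad &\alpha_Y(k)\le Ck^{-\rho(2+\delta)(1+\delta)/\delta^2}
\quad\text{for all }k\in\N,
\end{align*}
and we put
\[
p=2+\delta,\qquad c=\frac{\rho(1+\delta)}{\delta}>1,\qquad
\eta=\delta\Bigl(1-\frac\delta\rho\Bigr)\in(0,1).
\]
The letter $C$ stands for constants that depend only on the law of
$(Y_i)_{i\in\N}$ and on $\delta,\rho,\mu,\sigma_H$. Condition (B2) says that
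$\alpha_Y(k)^{\delta/p}\le Ck^{-c}$. Since $Y_1$ and $Y_1^2$ are in $L^p$,
Davydov's inequality (Theorem \ref{thm:davydov}) gives
\begin{equation}\label{eq:cov}
|\Cov(Y_1,Y_{k+1})|+|\Cov(Y_1^2,Y_{k+1}^2)|\le Ck^{-c}.
\end{equation}
Hence the series in the long-run variance
\[
\kappa^2=\Var(Y_1^2)+2\sum_{k=1}^\infty\Cov(Y_1^2,Y_{k+1}^2)
\]
converges absolutely. As in \cite{SWFD}, we assume $\kappa>0$.

\subsection{Asymptotic Results}

\begin{theorem}\label{thm:main}
Assume (B1) and (B2), and let $\ell_n=\lfloor n^s\rfloor$ with
$1/(1+\eta)<s<3/4$. Then, under the null hypothesis,
\[
\sqrt{b_n}\Bigl(\frac{\sqrt{\ell_n}}{\kappa}U(n)-\frac2{\sqrt\pi}\Bigr)
\distConv\mathcal N\Bigl(0,\ \frac43+\frac8\pi\bigl(\sqrt3-2\bigr)\Bigr)
\qquad\text{as }n\to\infty .
\]
\end{theorem}

\begin{remark}\label{rem:contains}
Theorem 2.5 of \cite{SWFD} is a special case. That theorem assumes (B1), the bound
(B2) for the larger coefficients $\beta_Y(k)$, and
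\[
\rho>\max\Bigl\{1,\frac{9\delta}{(1+\delta)(2+\delta)}\Bigr\},\qquad
\max\Bigl\{\Bigl(1+\delta\,\frac{\rho-1}{\rho+1}\Bigr)^{-1},\
\frac{a+1}{2a+1}\Bigr\}<s<\frac34,
\]
where $a=\rho(2+\delta)(1+\delta)/\delta^2$. Then $\rho>1\ge\delta$ and
\[
\eta\ge\delta\,\frac{\rho-1}{\rho}>\delta\,\frac{\rho-1}{\rho+1},
\]
so that $s>1/(1+\eta)$. The second entries of the two maxima, which come from the
Rosenthal-type inequality and from the coupling, are not used.
\end{remark}

\begin{example}
Suppose that $Y_1$ has six moments, take $\delta=1$, and let $s=0.7$, the value
recommended in \cite{SWFD}. Theorem \ref{thm:main} applies if
$\alpha_Y(k)=O(k^{-a})$ for some $a>10.5$. The original theorem asks for
$\beta_Y(k)=O(k^{-a})$ with $a>15$.
\end{example}

\section{Outline and Main Ideas of the Proof}\label{sec:outline}

We write $b=b_n$ and $\ell=\ell_n$. Dividing the data by $\sigma_H$ leaves $U(n)$
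unchanged, so we take $\sigma_H=1$. Since $1/2<1/(1+\eta)<s<3/4$, we have
\begin{equation}\label{eq:rates}
\frac b\ell\to0,\qquad \frac{\ell}{b^3}\to0,\qquad
\sqrt b\,\ell^{-\eta/2}\log\ell\to0 .
\end{equation}
Nothing else about the block length enters the proof of Theorem \ref{thm:main}.
For $x\in\R^b$, let
\[
G(x)=\frac1{b(b-1)}\sum_{1\le j\ne k\le b}|x_j-x_k|
\]
be Gini's mean difference. By the triangle inequality,
\begin{equation}\label{eq:lip}
|G(x)-G(y)|\le\frac2b\sum_{j=1}^b|x_j-y_j| .
\end{equation}
We pass from $\sqrt\ell\,U(n)/\kappa$ to $G(W)$, and from $G(W)$ to $G(Z)$. Here
$Z=(Z_1,\dots,Z_b)$ has independent standard normal entries, and
$W=(W_1,\dots,W_b)$ consists of the standardized block sums
\[
W_j=\frac1{\sqrt\ell}\sum_{i\in B_j}\xi_i,\qquad \xi_i=\frac{Y_i^2-1}{\kappa}.
\]

\subsection{A first Approximation}

The first step removes the mean function, the block averages and the logarithm.
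It uses only the summability of the covariances in \eqref{eq:cov}.

\begin{proposition}\label{prop:lin}
Assume (B1) and (B2). If $b/\ell\to0$ and $\ell/b^3\to0$, then, under the null
hypothesis,
\[
\sqrt b\,\Bigl(\frac{\sqrt\ell}{\kappa}U(n)-G(W)\Bigr)\pConv0 .
\]
\end{proposition}

\subsection{A Gaussian Approximation}

The second step compares the dependent vector $W$ with $Z$.

\begin{proposition}\label{prop:gauss}
Assume (B1) and (B2). For all integers $b\ge1$ and $\ell\ge2$ and every
$F:\R^b\to\R$ with $|F(x)-F(y)|\le\sum_j|x_j-y_j|$,
\[
|\E F(W)-\E F(Z)|\le C\,b\,\ell^{-\eta/2}\log\ell .
\]
\end{proposition}

To prove this, we exchange the $\xi_i$ for standard normal variables, starting
with the last one. When $\xi_i$ is exchanged, the Gaussian variables that follow
it in its block make $F$ smooth in the relevant coordinate, so that we can expand
to second order. We evaluate the first derivative $m$ steps before $i$ and the
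second one $2m$ steps before $i$. Each derivative is then separated by a lag of
at least $m$ from the factor it multiplies, and Davydov's inequality applies. The
earlier blocks lie still further in the past, which is why the dependence between
the blocks needs no separate treatment.

\subsection{Proof of Theorem \ref{thm:main}}

Let $T(x)=\sqrt b\,(G(x)-2/\sqrt\pi)$, and let $f:\R\to\R$ be bounded and
$1$-Lipschitz. By \eqref{eq:lip}, Proposition \ref{prop:gauss} applies to
$F=\frac{\sqrt b}{2}\,f\circ T$. Together with \eqref{eq:rates}, it yields
\begin{equation}\label{eq:compare}
|\E f(T(W))-\E f(T(Z))|\le C\sqrt b\,\ell^{-\eta/2}\log\ell\to0 .
\end{equation}
Since $\E|Z_1-Z_2|=2/\sqrt\pi$, Hoeffding's theorem (Theorem \ref{thm:hoeffding})
gives $T(Z)\distConv\mathcal N(0,\psi^2)$, where
\[
\psi^2=4\Cov(|Z_1-Z_2|,|Z_1-Z_3|)
=4\Bigl(\frac{2\sqrt3}{\pi}+\frac13-\frac4\pi\Bigr)
=\frac43+\frac8\pi\bigl(\sqrt3-2\bigr).
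\]
This known value (see Gerstenberger and Vogel \cite{GV}) follows from the identity
$\E|N N'|=\frac2\pi(\sqrt{1-\tau^2}+\tau\arcsin\tau)$ for a standard bivariate
normal pair with correlation $\tau$, used with $\tau=1/2$. Bounded Lipschitz
functions determine weak convergence, so \eqref{eq:compare} implies
$T(W)\distConv\mathcal N(0,\psi^2)$. Proposition \ref{prop:lin} and Slutsky's
lemma finish the proof. \qed

\section{An Extension}\label{sec:ext}

In applications $\kappa$ is unknown. The subsampling estimator of \cite{SWFD} is,
up to negligible terms, another Lipschitz function of block sums, so Proposition
\ref{prop:gauss} covers it too. Put $\tilde X_i=X_i-\bar X_j$ for $i\in B_j$, and
$\hat\sigma_H^2=b^{-1}\sum_{j=1}^b\hat\sigma_j^2$. Let $I_1,\dots,I_{\tilde b}$ be
the consecutive full blocks of length $\tilde\ell=\lfloor n^q\rfloor$ in
$\{1,\dots,b\ell\}$, and define
\[
\hat\kappa=\sqrt{\frac\pi2}\,\frac{1}{\tilde b\,\hat\sigma_H^2}
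\sum_{k=1}^{\tilde b}\Bigl|\frac1{\sqrt{\tilde\ell}}
\sum_{i\in I_k}(\tilde X_i^2-\hat\sigma_H^2)\Bigr| .
\]

\begin{corollary}\label{cor:kappa}
In the setting of Theorem \ref{thm:main}, let $(1-s)/\eta<q<s$. Then
$\sqrt b\,(\hat\kappa-\kappa)\pConv0$, and Theorem \ref{thm:main} remains true
with $\hat\kappa$ in place of $\kappa$.
\end{corollary}

By the inequality for $\eta$ in Remark \ref{rem:contains}, this contains
Corollary 2.8 of \cite{SWFD}.

\appendix

\section{Proofs}

We write $\|\cdot\|_p$ for the norm in $L^p(\Pb)$. As $c>1$, the bound
\eqref{eq:cov} gives, for every finite $I\subset\N$ and all real numbers $a_i$,
\begin{equation}\label{eq:var}
\Bigl\|\sum_{i\in I}a_iY_i\Bigr\|_2\le C\sqrt{|I|}\,\max_{i\in I}|a_i|,
\qquad
\Bigl\|\sum_{i\in I}(Y_i^2-1)\Bigr\|_2\le C\sqrt{|I|}.
\end{equation}

\subsection{A first Approximation}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
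For $i\in B_j$, write $X_i-\bar X_j=Y_i-\bar Y_j+d_i$, where $\bar Y_j$ is the
block average of the $Y_i$, and $d_i$ is $\mu(i/n)$ minus its block average. Then
$|d_i|\le C/b$ and $\sum_{i\in B_j}d_i=0$. Expanding the square gives
$\hat\sigma_j^2=1+A_j+R_j$, with
\[
A_j=\frac1\ell\sum_{i\in B_j}(Y_i^2-1)=\frac{\kappa W_j}{\sqrt\ell},\qquad
R_j=-\bar Y_j^2+\frac2\ell\sum_{i\in B_j}d_iY_i+\frac1\ell\sum_{i\in B_j}d_i^2 .
\]
By \eqref{eq:var},
\begin{equation}\label{eq:R}
\E A_j^2+\E|R_j|\le C\Bigl(\frac1\ell+\frac1{b\sqrt\ell}+\frac1{b^2}\Bigr)
\le C\Bigl(\frac1\ell+\frac1{b^2}\Bigr)=o\Bigl(\frac1{\sqrt{b\ell}}\Bigr).
\end{equation}
Hence $\Lambda=\sum_{j=1}^b(A_j^2+|R_j|)$ satisfies
$\sqrt{\ell/b}\,\Lambda\pConv0$. In particular, the event $\{\Lambda\le1/16\}$ has
probability tending to one. On this event $|A_j|\le1/4$ and $|R_j|\le1/16$ for all
$j$. Since $|\log(1+x)-x|\le x^2$ for $|x|\le1/2$, we then have
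\[
|\log\hat\sigma_j^2-A_j|\le(A_j+R_j)^2+|R_j|\le2(A_j^2+|R_j|).
\]
On the same event, \eqref{eq:lip} therefore gives
\[
\sqrt b\,\Bigl|\frac{\sqrt\ell}{\kappa}U(n)-G(W)\Bigr|
\le\frac{\sqrt{b\ell}}{\kappa}\cdot\frac2b\sum_{j=1}^b|\log\hat\sigma_j^2-A_j|
\le\frac4\kappa\sqrt{\frac\ell b}\,\Lambda . \qedhere
\]
\end{proof}

\subsection{A Gaussian Approximation}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
\emph{Step 1: Replacement.}
Let $\zeta_1,\dots,\zeta_{b\ell}$ be independent standard normal variables,
independent of $(Y_i)_{i\in\N}$. The function
\[
\Psi(x_1,\dots,x_{b\ell})=\sqrt\ell\,F\Bigl(\frac1{\sqrt\ell}\sum_{i\in B_1}x_i,
\dots,\frac1{\sqrt\ell}\sum_{i\in B_b}x_i\Bigr)
\]
is $1$-Lipschitz in each argument. We have
$\sqrt\ell\,(\E F(W)-\E F(Z))=\sum_{i=1}^{b\ell}\Delta_i$, where
\[
\Delta_i=\E\Psi(\xi_1,\dots,\xi_{i-1},\xi_i,\zeta_{i+1},\dots,\zeta_{b\ell})
-\E\Psi(\xi_1,\dots,\xi_{i-1},\zeta_i,\zeta_{i+1},\dots,\zeta_{b\ell}).
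\]
Choose the lag $m=\lceil\ell^{\delta/(2c)}\rceil$. Fix a block $B_j$ and put
$t=(j-1)\ell$. We claim that for $t+2m<i<j\ell$,
\begin{equation}\label{eq:claim}
|\Delta_i|\le C\lambda m^{1+\delta},\qquad\text{where }
\lambda=r^{-(1+\delta)/2}\text{ and }r=j\ell-i .
\end{equation}
For the other indices in $B_j$, of which there are at most $2m+1$, we use
$|\Delta_i|\le\E|\xi_i-\zeta_i|\le C$. Since
$m^{1+\delta}\le4\ell^{\delta^2/(2\rho)}$ and
$r^{-(1+\delta)/2}\le\ell^{(1-\delta)/2}/r$, the claim implies
\[
\sum_{i\in B_j}|\Delta_i|
\le Cm+Cm^{1+\delta}\ell^{(1-\delta)/2}\sum_{r=1}^{\ell}\frac1r
\le C\ell^{(1-\eta)/2}\log\ell .
\]
Summing over $j$ and dividing by $\sqrt\ell$ gives the proposition. It remains to
prove \eqref{eq:claim}.

\medskip\noindent\emph{Step 2: Smoothing.}
Integrate out the Gaussian variables of the later blocks, and then the $r$
Gaussian variables that follow position $i$ in $B_j$. That is, with $\E_Z$
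denoting integration over $Z$ only and $\varphi_r$ the $\mathcal N(0,r)$ density,
put
\[
g(x)=\sqrt\ell\;\E_Z F\bigl(W_1,\dots,W_{j-1},x/\sqrt\ell,Z_{j+1},\dots,Z_b\bigr),
\qquad u=g*\varphi_r .
\]
These random functions are determined by $Y_1,\dots,Y_t$. With
$S_k=\xi_{t+1}+\dots+\xi_k$, we have
\[
\Delta_i=\E\bigl[u(S_i)-u(S_{i-1}+\zeta_i)\bigr].
\]
As $g$ is $1$-Lipschitz, $u'=g'*\varphi_r$ with $|g'|\le1$ almost everywhere.
Thus
\[
|u'|\le1,\qquad
|u''|\le\int|\varphi_r'|=\frac{\E|Z_1|}{\sqrt r}\le\frac1{\sqrt r},\qquad
|u'''|\le\int|\varphi_r''|=\frac{\E|Z_1^2-1|}{r}\le\frac2r,
\]
and consequently
\begin{equation}\label{eq:holder}
|u''(x)-u''(y)|\le\frac2{\sqrt r}\min\Bigl\{1,\frac{|x-y|}{\sqrt r}\Bigr\}
\le2\lambda|x-y|^\delta .
\end{equation}

\medskip\noindent\emph{Step 3: Expansion.}
Put
\[
V_1=u'(S_{i-m}),\qquad V_2=u''(S_{i-2m}),\qquad
Q=\xi_i^2+2\xi_i\sum_{k=1}^{m-1}\xi_{i-k},\qquad
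D=\sum_{k=0}^{2m-1}|\xi_{i-k}| .
\]
Note that $Q=(S_i-S_{i-m})^2-(S_{i-1}-S_{i-m})^2$. Since $\xi_1\in L^p$ by (B1),
we have $\|Q\|_{p/2}\le Cm$ and $\|D\|_p\le Cm$. The points $S_{i-2m},\dots,S_i$
lie in an interval of length at most $D$. For $x$ in this interval, the mean value
theorem and \eqref{eq:holder} give
$|u'(x)-V_1-V_2(x-S_{i-m})|\le2\lambda D^{1+\delta}$. Integrating from $S_{i-1}$
to $S_i$, we obtain
\[
\bigl|u(S_i)-u(S_{i-1})-V_1\xi_i-\tfrac12V_2Q\bigr|
\le2\lambda|\xi_i|D^{1+\delta}.
\]
For the Gaussian increment, Taylor's formula and \eqref{eq:holder} give
\[
\bigl|u(S_{i-1}+\zeta_i)-u(S_{i-1})-u'(S_{i-1})\zeta_i-\tfrac12V_2\zeta_i^2\bigr|
\le\lambda\zeta_i^2(D+|\zeta_i|)^\delta .
\]
Both right-hand sides have total degree $p=2+\delta$, so by H\"older's inequality
their expectations are at most $C\lambda m^{1+\delta}$. Because $\zeta_i$ is
standard normal and independent of $(Y_k)_{k\in\N}$, subtraction yields
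\begin{equation}\label{eq:three}
|\Delta_i|\le|\E V_1\xi_i|+\tfrac12|\Cov(V_2,Q)|+\tfrac12|\E V_2|\,|\E Q-1|
+C\lambda m^{1+\delta}.
\end{equation}

\medskip\noindent\emph{Step 4: Mixing.}
The choice of $m$, the inequality $r\le\ell$ and (B2) give
\[
m^{-c}\le r^{-\delta/2}\qquad\text{and}\qquad
\alpha_Y(m)^{1/p}\le Cm^{-c/\delta}\le Cr^{-1/2}.
\]
The variable $V_1$ is a function of $Y_1,\dots,Y_{i-m}$, and $\E\xi_i=0$. The
variable $V_2$ is a function of $Y_1,\dots,Y_{i-2m}$, while $Q$ is a function of
$Y_{i-m+1},\dots,Y_i$. Since $|V_1|\le1$ and $|V_2|\le r^{-1/2}$, Davydov's
inequality shows that
\begin{align*}
|\E V_1\xi_i|&\le8\,\alpha_Y(m)^{(1+\delta)/p}\,\|\xi_1\|_p\le C\lambda,\\
|\Cov(V_2,Q)|&\le8\,\alpha_Y(m)^{\delta/p}\,r^{-1/2}\,\|Q\|_{p/2}\le C\lambda m .
\end{align*}
Finally, $\E\xi_1^2+2\sum_{k\ge1}\E\xi_1\xi_{k+1}=1$ by the definition of
$\kappa$. Hence, by stationarity and \eqref{eq:cov},
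\[
|\E V_2|\,|\E Q-1|\le\frac2{\sqrt r}\sum_{k\ge m}|\E\xi_1\xi_{k+1}|
\le\frac{Cm^{1-c}}{\sqrt r}\le C\lambda m .
\]
Inserting these three bounds into \eqref{eq:three} proves \eqref{eq:claim}.
\end{proof}

\subsection{Estimation of the Long-run Variance}

This subsection is not needed for Theorem \ref{thm:main}. The reduction to the
variables $\xi_i$ follows the appendix of \cite{SWFD}.

\begin{proof}[Proof of Corollary \ref{cor:kappa}]
The estimator $\hat\kappa$ is scale invariant, so again $\sigma_H=1$. From
$\hat\sigma_H^2-1=b^{-1}\sum_j(A_j+R_j)$, \eqref{eq:var} and \eqref{eq:R}, we get
$\E|\hat\sigma_H^2-1|\le C(b\ell)^{-1/2}$. Each $I_k$ meets at most two of the
blocks $B_j$, and for $i\in B_j$,
\[
\tilde X_i^2-Y_i^2=2d_iY_i-2\bar Y_jY_i+(d_i-\bar Y_j)^2 .
\]
Sum this over $I_k\cap B_j$ and apply \eqref{eq:var} and the Cauchy--Schwarz
inequality. With $\tilde W_k=\tilde\ell^{-1/2}\sum_{i\in I_k}\xi_i$, this gives
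\[
\E\Bigl|\frac1{\sqrt{\tilde\ell}}\sum_{i\in I_k}(\tilde X_i^2-\hat\sigma_H^2)
-\kappa\tilde W_k\Bigr|
\le C\Bigl(\frac1b+\frac1{\sqrt\ell}
+\sqrt{\tilde\ell}\,\Bigl(\frac1{b^2}+\frac1\ell+\frac1{\sqrt{b\ell}}\Bigr)\Bigr)
=o(b^{-1/2}),
\]
uniformly in $k$, by \eqref{eq:rates} and $\tilde\ell=o(\ell)$. Next, apply
Proposition \ref{prop:gauss} with $\tilde b$ blocks of length $\tilde\ell$ to
$F(x)=\bigl|\sum_k(|x_k|-\sqrt{2/\pi})\bigr|$. Since $\E F(Z)\le\tilde b^{1/2}$,
\[
\E\Bigl|\frac1{\tilde b}\sum_{k=1}^{\tilde b}|\tilde W_k|-\sqrt{\frac2\pi}\Bigr|
\le\tilde b^{-1/2}+C\tilde\ell^{-\eta/2}\log\tilde\ell=o(b^{-1/2}),
\]
because $q<s$ and $q\eta>1-s$. The last two displays give
$\sqrt b\,(\hat\kappa\hat\sigma_H^2-\kappa)\pConv0$. As
$\sqrt b\,(\hat\sigma_H^2-1)\pConv0$, the first assertion follows. The second
follows from it and Theorem \ref{thm:main} by Slutsky's lemma.
\end{proof}

\subsection{Auxiliary Results from the Literature}

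\begin{theorem}[Davydov's inequality; Theorem 3, Section 1.2, in Doukhan
\cite{Doukhan}]\label{thm:davydov}
Let $p_1,p_2\in(1,\infty]$ with $1/p_1+1/p_2<1$. If $V\in L^{p_1}$ is
$\mathcal A$-measurable and $V'\in L^{p_2}$ is $\mathcal B$-measurable, then
\[
|\Cov(V,V')|\le8\,\alpha(\mathcal A,\mathcal B)^{1-1/p_1-1/p_2}\,
\|V\|_{p_1}\|V'\|_{p_2}.
\]
\end{theorem}

\begin{theorem}[Hoeffding \cite{Hoeffding}]\label{thm:hoeffding}
Let $Z_1,Z_2,\dots$ be i.i.d., and let $h$ be a symmetric measurable kernel with
$\E h(Z_1,Z_2)^2<\infty$. Then, as $b\to\infty$,
\[
\sqrt b\,\Bigl(\frac1{b(b-1)}\sum_{1\le j\ne k\le b}h(Z_j,Z_k)-\E h(Z_1,Z_2)\Bigr)
\distConv\mathcal N\bigl(0,\,4\Cov(h(Z_1,Z_2),h(Z_1,Z_3))\bigr).
\]
\end{theorem}

\end{document}
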